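\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\FO}{F^s_{p,q}(\Om)}
\newcommand{\AO}{A^s_{p,q}(\Om)}
\newcommand{\Frloc}{F^{s,\mathrm{rloc}}_{p,q}(\Om)}
\newcommand{\Frinf}{F^{s,\mathrm{rinf}}_{p,q}(\Om)}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

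\begin{document}

\title[Wavelet bases and decomposition theorems on rough domains]{Wavelet bases and sharp decomposition theorems for function spaces on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scharf described the refined localization spaces on the complement of a plane by vanishing traces and, at critical smoothness, by an extra reinforcing condition. His purpose was to obtain wavelet bases at the exceptional values left open by Triebel. We extend his decomposition theorems to all $0<p,q<\infty$, $s>\sigma_{p,q}$ and to Ahlfors regular boundaries of any dimension, and we determine exactly when the reinforcement is needed.

We also show that wavelet bases require neither reinforcement nor exceptional values. A domain has compactly supported orthonormal $C^u$ wavelets forming a basis of all its Besov and Triebel--Lizorkin spaces with $\sigma<s<u$ if, and only if, it satisfies the measure density condition. It has a common wavelet basis for the whole range $\sigma-u<s<u$ if, and only if, it satisfies the two-sided corkscrew condition. Both results cover every bounded Lipschitz domain.
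\end{abstract}

\maketitle

\section{Introduction}

Wavelet bases identify the Besov and Triebel--Lizorkin spaces $A^s_{p,q}(\R^n)$, $A\in\{B,F\}$, with sequence spaces. On a domain $\Om$ one wants the same for the restriction spaces $\AO$, whose elements obey no boundary condition.

The classical constructions use the shape of the domain. Cubes can be treated by tensor products of the interval wavelets of \cite{CDV}, and unions of smooth images of cubes by the methods of \cite{CF,DS}. Multiresolution spaces with local bases on more general domains were built in \cite{CDD}. The wavelets of \cite{JM} and \cite[Chapter 2]{Tri08} exist on arbitrary domains, but for large $s$ they describe spaces with zero boundary values. Those of \cite{AH} exist on all spaces of homogeneous type, but they are only H\"older continuous and have exponential tails.

Triebel \cite[Theorem 6.30]{Tri08} obtained smooth compactly supported bases on cellular domains, provided that $s-\frac kp\notin\N_0$ for $k=1,\dots,n$. For the excluded values he proposed to pass to smaller, reinforced spaces. Scharf \cite[Theorems 3.19, 3.20]{Sch} proved the decomposition theorems needed for this: if $\Om=\R^n\setminus\R^l$ and $1\le p<\infty$, then $\Frloc$ consists of the elements of $\Frinf$ with vanishing traces. In \cite{Thesis} he deduced wavelet bases for the reinforced spaces on the cube. The need for reinforcement and the case of general domains are left open there.

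For rough boundaries, Ihnatsyeva and V\"ah\"akangas proved the underlying Hardy inequality for functions vanishing on an $l$-set when $n-1<l<n$, $1<p<\infty$ and $s>\frac{n-l}p$ \cite{IV1}, and for thin sets without a trace condition \cite{IV2}. Caetano, Hewett and Moiola \cite{CHM}, using a theorem of Netrusov, identified the kernel of the trace on an $l$-set with the closure of the test functions for non-critical $s$.

Our first aim is a sharp form of Scharf's theorems. In Theorem \ref{decomp} we prove the following. \emph{Let $\Om$ satisfy the measure density condition, let $\partial\Om$ be an $l$-set with $0\le l<n$, and let $0<p,q<\infty$, $s>\sigma_{p,q}$, $t=s-\frac{n-l}{p}$. Then
\[
\Frloc=\{f\in\Frinf:\ \tr D^\alpha f=0\text{ for }|\alpha|<t\}.
\]
The reinforcement can be omitted if, and only if, either $t\notin\N_0$, or $t\in\N$ and $\partial\Om$ is uniformly non-flat.}

So the reinforcement cannot be removed from the decomposition on any Lipschitz domain. Our second aim is to remove it from the wavelet bases. Theorems \ref{ortho} and \ref{full} give bases for the spaces $\AO$ themselves, with no exceptional values, and characterize the domains on which such bases exist. To our knowledge they are new already for Lipschitz domains. The measure density condition is familiar from extension theory \cite{HKT,Shv}, and our bases yield in particular linear extension operators like those of \cite{Ryc,Shv}.

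The construction has three ingredients. First, we smooth piecewise polynomials of Alpert's type \cite{Alp} and restore orthogonality exactly by adding local functions in unused directions. Enlarging a space in order to gain orthogonality is an idea of Donovan, Geronimo and Hardin \cite{DGH}. Secondly, we link widely separated scales by the same correction and pass to a subdivision limit. Thirdly, we obtain a stable completion in the sense of \cite{CDP} from one reflection, a variant of Whitehead's trick from algebraic $K$-theory. The decomposition theorem is then proved with the help of these wavelets.

\section{Preliminaries}

A domain is a non-empty open set $\Om\ne\R^n$. We put $\Gamma=\partial\Om$, $d(x)=\dist(x,\Gamma)$, $\delta=\min(d,1)$ and $(f,g)=\int_\Om fg\,dx$. The ball with centre $x$ and radius $r$ is $B(x,r)$. The constants $c,C>0$ may change from line to line. Throughout, $0<p,q\le\infty$, with $p<\infty$ for the $F$-spaces, and
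\[
\sigma_p=n\Big(\frac1p-1\Big)_+,\qquad \sigma_{p,q}=n\Big(\frac1{\min(p,q)}-1\Big)_+ .
\]
We write $\sigma=\sigma_p$ if $A=B$ and $\sigma=\sigma_{p,q}$ if $A=F$.

We often use the Remez inequality \cite{BG}. If $G\subset B(x,Cr)$, $|G|\ge cr^n$ and $p<\infty$, then polynomials $\pi$ of bounded degree satisfy
\begin{equation}\label{remez}
r^{|\alpha|}\sup_{B(x,Cr)}|D^\alpha\pi|\lesssim\Big(r^{-n}\int_G|\pi|^p\,dy\Big)^{1/p}.
\end{equation}

\subsection{Basic properties of function spaces on $\R^n$}
For each $j\in\N_0$ let $\{x^j_m\}_m$ be a $c2^{-j}$-separated set, and let $\chi^j_m$ be the characteristic function of $B(x^j_m,C2^{-j})$. The sequence spaces $a^s_{p,q}$, $a\in\{b,f\}$, are given by
\begin{align*}
\|\lambda|b^s_{p,q}\|&=\Big(\sum_j2^{j(s-\frac np)q}\Big(\sum_m|\lambda^j_m|^p\Big)^{q/p}\Big)^{1/q},\\
\|\lambda|f^s_{p,q}\|&=\Big\|\Big(\sum_{j,m}|2^{js}\lambda^j_m\chi^j_m|^q\Big)^{1/q}\Big|L_p(\R^n)\Big\|.
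\end{align*}
By the Fefferman--Stein maximal inequality one may change $C$, or replace the balls by subsets of comparable measure.

Let $K,L\in\N_0$. A family $\{\Psi^j_m\}$ has \emph{type $(K,L)$} if
\[
\supp\Psi^j_m\subset B(x^j_m,C2^{-j}),\qquad |D^\alpha\Psi^j_m|\le C2^{j\frac n2+j|\alpha|}\quad(|\alpha|\le K),
\]
and $\int_{\R^n}x^\beta\Psi^j_m\,dx=0$ for $|\beta|<L$, $j\ge1$. The functions are of class $C^K$ if $K\ge1$, and merely measurable if $K=0$.

\begin{Proposition}[Atoms and local means]\label{atoms}
Let $\{\Psi^j_m\}$ have type $(K,L)$.

\textup{(i)} If $K>s$ and $L>\sigma-s$, then $\sum\lambda^j_m2^{-jn/2}\Psi^j_m$ converges unconditionally in $\mathcal S'(\R^n)$ for $\lambda\in a^s_{p,q}$, and its norm in $A^s_{p,q}(\R^n)$ is $\lesssim\|\lambda|a^s_{p,q}\|$.

\textup{(ii)} If $K>\sigma-s$ and $L>s$, then $\|\{2^{jn/2}\langle g,\Psi^j_m\rangle\}|a^s_{p,q}\|\lesssim\|g|A^s_{p,q}(\R^n)\|$.
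\end{Proposition}
This is \cite[Theorems 1.7, 1.15]{Tri08}, applied to finitely many subfamilies. For $K=0$, part (ii) also follows from the characterization by oscillations in \cite[Section 3.5.1]{Tri92}.

\subsection{Function spaces on domains}
The space $\AO$ consists of the restrictions to $\Om$ of the elements of $A^s_{p,q}(\R^n)$, with the quotient quasi-norm. We consider three conditions, each required with some $c>0$ for all $0<r\le1$:
\begin{itemize}
\item[(D)] $|B(x,r)\cap\Om|\ge cr^n$ for $x\in\Om$;
\item[(I)] $B(x,r)\cap\Om$ contains a ball of radius $cr$ for $x\in\Om$;
\item[(E)] $B(x,r)\setminus\Om$ contains a ball of radius $cr$ for $x\in\Gamma$.
\end{itemize}
These are the measure density condition and the interior and exterior corkscrew conditions. Clearly (I) implies (D), and both extend to $x\in\Gamma$.

The following notions are adapted from \cite[Chapters 5, 6]{Tri08}.

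\begin{Definition}
Let $u\in\N$. A \emph{$u$-wavelet system} is a real family $\{\Phi^j_m\}$ of type $(u,0)$ with $x^j_m\in\Om$, restricted to $\Om$. It is \emph{oscillating} if $(\Phi^j_m,x^\beta)=0$ for $|\beta|<u$ and $j\ge1$. It is a \emph{$u$-Riesz basis} of $\AO$ if
\begin{equation}\label{expansion}
\lambda\mapsto f=\sum_{j,m}\lambda^j_m2^{-jn/2}\Phi^j_m\qquad\text{(convergence in $D'(\Om)$)}
\end{equation}
is an isomorphism of $a^s_{p,q}$ onto $\AO$. It is a \emph{common} $u$-Riesz basis of several spaces if, in addition, the coefficients of $f$ do not depend on the space.
\end{Definition}
If $p,q<\infty$, such a basis is an unconditional Schauder basis. On a Lipschitz domain our moment conditions imply Triebel's oscillation condition, by Taylor's formula.

For $s>\sigma_{p,q}$ the refined localization space $\Frloc$ consists of all $f\in D'(\Om)$ with $\sum_Q\|\varrho_Qf|F^s_{p,q}(\R^n)\|^p<\infty$, where $\{\varrho_Q\}$ is a Whitney resolution of unity. We need only the following fact.

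\begin{Proposition}[{\cite[Proposition 3.13]{Sch}}]\label{rloc}
For every domain, $0<p,q<\infty$ and $s>\sigma_{p,q}$ one has $\Frloc=\{f\in\FO:\delta^{-s}f\in L_p(\Om)\}$.
\end{Proposition}

\section{Wavelet bases for function spaces on domains}

\subsection{Basic notation}
Fix $u\in\N$, put $N=u+n+1$, and let $\Pol$ be the space of real polynomials of degree less than $N$. The letter $\pi$ denotes an element of $\Pol$. We carry out two constructions at once.
\begin{itemize}
\item In the \emph{orthogonal case} we assume (D). Every object with a tilde will equal the corresponding object without one.
\item In the \emph{interior case} we assume (I). The dual functions, marked by a tilde, will vanish outside $\Om$.
\end{itemize}
Put $\Om^h=\{x\in\R^n:\dist(x,\Om)<h\}$ and $\Om_h=\{x\in\Om:d(x)>h\}$.

For $0<h\le1$ choose a maximal $h$-separated set $X_h\subset\Om$ and a measurable partition $\{T_z\}_{z\in X_h}$ of $\Om$ with $B(z,h/2)\cap\Om\subset T_z\subset B(z,h)$. Choose non-negative $\theta_z,\eta_z\in D(\R^n)$, with $\alpha$-th derivatives $O(h^{-|\alpha|})$, such that
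\begin{itemize}
\item $\supp\theta_z\subset B(z,3h)$, $\theta_z\gtrsim1$ on $B(z,h)$, and $\sum_z\theta_z=1$ on $\Om^h$;
\item $\supp\eta_z\subset B(z,h/2)$, and $\eta_z=1$ on a subset of $\Om$ of measure $\gtrsim h^n$;
\item in the interior case, $\supp\eta_z\subset\Om_{ch}$.
\end{itemize}

\begin{Lemma}[Correction]\label{correct}
Let $I_z$ be subsets of an index set $I$, each with at most $m_0$ elements, such that every $k\in I$ lies in finitely many of them. Let $f_k,\tilde f_k\in L_2(\Om)$ be real and satisfy
\[
\delta_{kk'}=(f_k,\tilde f_{k'})+\sum_z\omega_z(k,k'),
\]
where the real matrix $\omega_z$ is supported in $I_z\times I_z$ and has entries bounded by $\kappa^2$. Let $\{w_{z,i}\}$ and $\{\tilde w_{z,i}\}$, $1\le i\le m_0$, be biorthogonal, with $(w_{z,i},\tilde f_k)=(f_k,\tilde w_{z,i})=0$ for all $k$. Then there are vectors $y_{z,i},\tilde y_{z,i}$, supported in $I_z$ and with entries bounded by $\sqrt{m_0}\,\kappa$, such that the families
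\[
f_k+\sum_{z,i}y_{z,i}(k)w_{z,i},\qquad \tilde f_k+\sum_{z,i}\tilde y_{z,i}(k)\tilde w_{z,i}
\]
are biorthogonal. Moreover, $\xi^T\omega_z=0$ implies $\xi\cdot y_{z,i}=0$, and $\omega_z\xi=0$ implies $\xi\cdot\tilde y_{z,i}=0$. If $\omega_z$ is symmetric and positive semidefinite, one can take $\tilde y_{z,i}=y_{z,i}$.
\end{Lemma}
\begin{proof}
Write $\omega_z=\sum_iy_{z,i}\tilde y_{z,i}^T$ by the singular value decomposition, giving each factor the square root of the singular value. The singular values are at most $m_0\kappa^2$. The vectors $y_{z,i}$ lie in the range of $\omega_z$, and the $\tilde y_{z,i}$ in that of $\omega_z^T$. The added terms contribute exactly $\sum_z\omega_z(k,k')$ to the pairing.
\end{proof}

\subsection{Biorthogonal systems on one scale}

\begin{Proposition}\label{single}
For $0<h\le1$ there are real $e_k,\tilde e_k\in D(\R^n)$, $k\in I_h$, with centres $x_k\in X_h$, each point of $X_h$ being the centre of $\dim\Pol$ indices, such that the following holds with constants independent of $h$.

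\textup{(i)} $(e_k,\tilde e_{k'})=\delta_{kk'}$. Both $e_k$ and $\tilde e_k$ are supported in $B(x_k,Ch)$, and their $\alpha$-th derivatives are $O(h^{-n/2-|\alpha|})$ for $|\alpha|\le N$.

\textup{(ii)} The operator $Pf=\sum_k(f,\tilde e_k)e_k$ satisfies $P\pi=\pi$ on $\Om^h$.

\textup{(iii)} In the orthogonal case $\tilde e_k=e_k$. In the interior case $\supp\tilde e_k\subset\Om_{ch}$, and $\tilde Pf=\sum_k(f,e_k)\tilde e_k$ satisfies $\tilde P\pi=\pi$ on $\Om_{Ch}$.
\end{Proposition}
\begin{proof}
\emph{First step: smoothing.} Let $\Pi_z$ be the orthogonal projection onto $\Pol$ in $L_2(\Om,\theta_z\,dx)$, and put $Uf=\sum_z\theta_z\Pi_zf$. Then $U\pi=\pi$ on $\Om^h$.

Call $z$ regular if we are in the orthogonal case or if $d(z)\ge4h$. For regular $z$ put $\tilde U_zg=\theta_z\Pi_zg$. For the other $z$ let $\tilde U_zg$ be the unique element of $\eta_z\Pol$ with $(\pi,\tilde U_zg)=(\pi,\theta_z\Pi_zg)$ for all $\pi$. Put $\tilde U=\sum_z\tilde U_z$ and
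\begin{align*}
\omega_z(f,g)={}&\int_\Om\theta_z\big[(f-\Pi_zf)(g-\Pi_zg)+(\Pi_zf-Uf)(\Pi_zg-Ug)\big]\,dx\\
&+(Uf,\theta_z\Pi_zg-\tilde U_zg).
\end{align*}
Summed over $z$, the first product gives $(f,g)-\sum_z\int_\Om\theta_z\Pi_zf\,\Pi_zg$, and the second gives $\sum_z\int_\Om\theta_z\Pi_zf\,\Pi_zg-(Uf,Ug)$. Hence
\begin{equation}\label{defect}
(f,g)=(Uf,\tilde Ug)+\sum_z\omega_z(f,g).
\end{equation}
The form $\omega_z$ depends only on the values of $f,g$ in $B(z,9h)\cap\Om$, and by \eqref{remez} it is uniformly bounded on $L_2(\Om)$. We have $\omega_z(\pi,\cdot)=0$ for all $z$. For regular $z$ it is symmetric and positive semidefinite, so that also $\omega_z(\cdot,\pi)=0$.

\emph{Second step: correction.} Let $\{a_k\}$ be the union of orthonormal bases of the spaces $\chi_{T_z}\Pol$, and let $x_k$ be the corresponding $z$. By \eqref{remez}, the functions $f_k=Ua_k$ and $\tilde f_k=\tilde Ua_k$ obey the support and derivative bounds in (i). The matrices $\omega_z(a_k,a_{k'})$ have bounded entries and are supported in $I_z\times I_z$ with $\#I_z\le m_0$.

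Only boundedly many $f_k,\tilde f_k$ meet $B(z,h/2)$. So if $\Pol'$ is the space of polynomials of a sufficiently large fixed degree, then $\eta_z\Pol'$ contains $m_0$ orthonormal functions $w_{z,i}=\tilde w_{z,i}$ that are orthogonal to all $f_k,\tilde f_k$. They obey the derivative bounds by \eqref{remez}, and for different $z$ their supports are disjoint. Lemma \ref{correct} and \eqref{defect} now give $e_k,\tilde e_k$ satisfying (i), together with the symmetry and support assertions in (iii).

\emph{Third step: polynomials.} Let $\xi_k=(\pi,a_k)$, so that $\sum\xi_ka_k=\pi$ on $\Om$. Then $\xi^T\omega_z=0$, and therefore $\sum\xi_ke_k=U\pi=\pi$ on $\Om^h$. Biorthogonality gives $\xi_k=(\pi,\tilde e_k)$, which proves (ii).

In the interior case $\omega_z\xi=0$ for regular $z$, and the other $z$ contribute nothing on $\Om_{7h}$. Thus $\sum\xi_k\tilde e_k=\pi$ on $\Om_{7h}$. Hence $\xi_k=(\pi,e_k)$ whenever $\supp e_k\subset\Om_{7h}$, and (iii) follows.
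\end{proof}

\subsection{Linking two scales}
Let $h'=h/M$ with $M$ large. The objects of Proposition \ref{single} at scale $h'$ are written $e'_m,\tilde e'_m,P',\tilde P'$. Linear combinations may be infinite, since they are locally finite. Put $|F|_{u+1}=\max_{|\alpha|=u+1}\sup_{\R^n}|D^\alpha F|$.

\begin{Proposition}\label{two}
If $M$ is sufficiently large, then for every $h$ there are linear maps $S,\tilde S$, given by
\[
Se_k=\sum_m\bs_k(m)e'_m,\qquad\tilde S\tilde e_k=\sum_m\tilde\bs_k(m)\tilde e'_m,
\]
with the following properties. The constants are independent of $h$.

\textup{(i)} $\bs_k\cdot\tilde\bs_{k'}=\delta_{kk'}$. The entries of $\bs_k,\tilde\bs_k$ are bounded and vanish unless $|x_m-x_k|\le Ch$.

\textup{(ii)} $SP\pi=P'\pi$. In the interior case, if a combination $g$ of the $\tilde e_k$ equals $\pi$ on $\Om_\rho$, then $\tilde Sg=\pi$ on $\Om_{\rho+Ch}$.

\textup{(iii)} Let $F\in D(\R^n)$ agree on $\Om$ with a finite combination $f$ of the $e_k$. Then there is $G\in D(\R^n)$ with $G=Sf-f$ on $\Om$, $\supp G\subset\supp(Sf-f)$ and
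\begin{equation}\label{gain}
\sup|D^\alpha G|\le (h')^{u+1-|\alpha|}\,|F|_{u+1},\qquad|\alpha|\le u+1 .
\end{equation}
In the interior case, \eqref{gain} also holds with $F=g$ and $G=\tilde Sg-g$ for every finite combination $g$ of the $\tilde e_k$.

\textup{(iv)} There are vectors $\bt_\nu,\tilde\bt_\nu$ with centres $z_\nu\in X_h$, each point being the centre of $\sim M^n$ indices, such that $\{\bs_k,\bt_\nu\}$ and $\{\tilde\bs_k,\tilde\bt_\nu\}$ are biorthogonal and
\[
\sum_k\bs_k\tilde\bs_k^T+\sum_\nu\bt_\nu\tilde\bt_\nu^T=\mathrm{Id}.
\]
The entries of $\bt_\nu,\tilde\bt_\nu$ are bounded in terms of $M$ and vanish unless $|x_m-z_\nu|\le Ch$.

In the orthogonal case $\tilde\bs_k=\bs_k$ and $\tilde\bt_\nu=\bt_\nu$.
\end{Proposition}
\begin{proof}
In this proof the constants are independent of $M$ as well.

\emph{First step: the maps.} Put $f_k=P'e_k$ and $\tilde f_k=\tilde P'\tilde e_k$. Subtract from $e_k$ its Taylor polynomial of degree $N-1$ at a point of $\Om^{h'}$ and use Proposition \ref{single}(i), (ii). This gives
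\begin{equation}\label{close}
|D^\alpha(f_k-e_k)|\lesssim M^{-N}h^{-n/2}(h')^{-|\alpha|}\quad\text{on }\Om^{h'},\qquad|\alpha|\le u+1 .
\end{equation}
In the interior case the same argument bounds $\tilde f_k-\tilde e_k$ on $\Om_{Ch'}$. Outside this set both functions vanish for large $M$, because $\supp\tilde e_k\subset\Om_{ch}$.

Since $P'$ is a projection with transpose $\tilde P'$, we have
\[
\delta_{kk'}=(f_k,\tilde f_{k'})+\sum_{z\in X_h}\omega_z(k,k'),\qquad
\omega_z(k,k')=\int_{T_z}(e_k-f_k)(\tilde e_{k'}-\tilde f_{k'})\,dx .
\]
The entries of $\omega_z$ are $O(M^{-2N})$ and are supported in $I_z\times I_z$ with $\#I_z\le m_0$, where $m_0$ does not depend on $M$. In the orthogonal case $\omega_z$ is a Gram matrix.

Split $I_{h'}$ into the blocks $\Lambda_z=\{m:x_m\in T_z\}$. By (D) we have $\#\Lambda_z\sim M^n$. Only boundedly many of the coefficient vectors of the $f_k,\tilde f_k$ meet a given block. So for large $M$ there are $m_0$ orthonormal vectors in $\R^{\Lambda_z}$ orthogonal to all of them. Use these as coefficients of the $e'_m$ to define $w_{z,i}$, and of the $\tilde e'_m$ to define $\tilde w_{z,i}$. The $\alpha$-th derivatives of these functions are $O((h')^{-n/2-|\alpha|})$.

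Let $Se_k$ and $\tilde S\tilde e_k$ be the corrected functions from Lemma \ref{correct}. Then (i) holds, and
\begin{equation}\label{close2}
|D^\alpha(Se_k-e_k)|+|D^\alpha(\tilde S\tilde e_k-\tilde e_k)|\lesssim M^{n/2-N}h^{-n/2}(h')^{-|\alpha|}
\end{equation}
on $\Om^{h'}$ for $|\alpha|\le u+1$.

\emph{Second step: proof of} (ii). For $\xi_k=(\pi,\tilde e_k)$ we have $\sum\xi_kf_k=P'\pi$ and $\sum\xi_k(e_k-f_k)=0$ on $\Om$. Hence $\xi^T\omega_z=0$, the correction terms cancel, and $SP\pi=P'\pi$.

If $g=\sum\xi_k\tilde e_k$ equals $\pi$ on $\Om_\rho$, then $\tilde P'g=g=\pi$ on $\Om_{\rho+Ch'}$. Thus $\omega_z\xi=0$ whenever $T_z$ lies in this set. The $\tilde w_{z,i}$ belonging to the other $z$ vanish on $\Om_{\rho+Ch}$.

\emph{Third step: proof of} (iii). Let $x\in\Om^{h'}$, and let $\pi$ be the Taylor polynomial of $F$ at $x$ of degree $u$. Then
\[
f=PF=P\pi+\sum_k\mu_ke_k,\qquad\mu_k=(F-\pi,\tilde e_k),
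\]
and $|\mu_k|\lesssim h^{n/2+u+1}|F|_{u+1}$ if $|x_k-x|\le Ch$. By (ii), $SP\pi-P\pi$ vanishes near $x$. So \eqref{close2} and $N=u+n+1$ give
\[
|D^\alpha(Sf-f)(x)|\lesssim M^{-n/2}(h')^{u+1-|\alpha|}|F|_{u+1}.
\]
Let $G=\zeta\cdot(Sf-f)$, where $\zeta$ is smooth, equals $1$ on $\Om$, is supported in $\Om^{h'}$, and has derivatives $O((h')^{-|\alpha|})$. For large $M$ the factor $M^{-n/2}$ absorbs all constants, and \eqref{gain} follows.

For $g$ in the interior case the argument is the same at points $x\in\Om_{C_1h}$, with $C_1$ large. At the other points of $\Om$ take $\pi=0$. Indeed, Taylor's formula at a nearest boundary point, near which $g$ vanishes, gives $|g|\lesssim h^{u+1}|g|_{u+1}$ on $B(x,Ch)$. Off $\Om$ both $g$ and $\tilde Sg$ vanish with all derivatives.

\emph{Fourth step: proof of} (iv). Only boundedly many $\bs_k,\tilde\bs_k$ meet a given block. For large $M$ we can therefore choose orthonormal vectors $\bb_k\in\R^{\Lambda_{x_k}}$, $k\in I_h$, orthogonal to all $\bs_{k'},\tilde\bs_{k'}$. Complete them by vectors $\bv_\nu$ to an orthonormal basis of each block, and put
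\[
R=\mathrm{Id}-\sum_k(\bs_k-\bb_k)(\tilde\bs_k-\bb_k)^T .
\]
From $(\tilde\bs_k-\bb_k)\cdot(\bs_{k'}-\bb_{k'})=2\delta_{kk'}$ we get $R^2=\mathrm{Id}$. Moreover $R\bb_k=\bs_k$ and $R^T\bb_k=\tilde\bs_k$, and $R$ links only indices whose centres are at distance $O(h)$. Hence $\bt_\nu=R\bv_\nu$ and $\tilde\bt_\nu=R^T\bv_\nu$ have the required properties.
\end{proof}

\subsection{The wavelets}\label{wavelets}
Fix $M=2^K\ge4$ as in Proposition \ref{two}. From now on constants may depend on $M$. Let $h_j=M^{-j}$, and write $e_{j,k},\tilde e_{j,k},S_j,\tilde S_j$ for the objects at scale $h_j$.

Put $f^{(0)}=F^{(0)}=e_{j,k}$ and $f^{(i+1)}=S_{j+i}f^{(i)}$. Proposition \ref{two}(iii) gives successively functions $F^{(i+1)}=F^{(i)}+G^{(i)}$ that agree with $f^{(i+1)}$ on $\Om$. All of them are supported in $B(x_k,Ch_j)$, because $\sum_ih_{j+i}\le2h_j$. By \eqref{gain} we have $|F^{(i)}|_{u+1}\lesssim2^ih_j^{-n/2-u-1}$, and then
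\[
\sup|D^\alpha G^{(i)}|\lesssim(2/M)^i\,h_j^{-n/2-|\alpha|},\qquad|\alpha|\le u .
\]
So $F^{(i)}$ converges in $C^u(\R^n)$ to a function $\ph_{j,k}$, supported in $B(x_k,Ch_j)$, whose $\alpha$-th derivatives are $O(h_j^{-n/2-|\alpha|})$. In the interior case the functions $\tilde S_{j+i}\cdots\tilde S_j\tilde e_{j,k}\in D(\Om)$ converge in the same way to $\tilde\ph_{j,k}$. In the orthogonal case put $\tilde\ph_{j,k}=\chi_\Om\ph_{j,k}$.

Passing to the limit in Proposition \ref{two}(i), (ii) yields
\begin{gather}
(\ph_{j,k},\tilde\ph_{j,k'})=\delta_{kk'},\notag\\
\ph_{j,k}=\sum_m\bs_k(m)\ph_{j+1,m},\qquad\tilde\ph_{j,k}=\sum_m\tilde\bs_k(m)\tilde\ph_{j+1,m}\quad\text{on }\Om,\notag\\
\sum_k(\pi,\tilde e_{j,k})\ph_{j,k}=\pi\ \text{ on }\Om,\qquad
\sum_k(\pi,e_{j,k})\tilde\ph_{j,k}=\pi\ \text{ on }\Om_{Ch_j}.\label{repro}
\end{gather}
Define
\[
\psi_{j,\nu}=\sum_m\bt_\nu(m)\ph_{j+1,m},\qquad\tilde\psi_{j,\nu}=\sum_m\tilde\bt_\nu(m)\tilde\ph_{j+1,m}.
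\]
By Proposition \ref{two}(iv) and the refinement equations, the systems $\{\ph_{0,k},\psi_{j,\nu}\}$ and $\{\tilde\ph_{0,k},\tilde\psi_{j,\nu}\}$ are biorthogonal, and
\begin{equation}\label{telescope}
\tilde Q_j\phi:=\sum_k(\phi,\ph_{j,k})\tilde\ph_{j,k}=\sum_k(\phi,\ph_{0,k})\tilde\ph_{0,k}+\sum_{i<j}\sum_\nu(\phi,\psi_{i,\nu})\tilde\psi_{i,\nu}.
\end{equation}
From \eqref{repro} and biorthogonality we obtain
\begin{equation}\label{moments}
(\pi,\tilde\psi_{j,\nu})=0\ \text{ for all }j,\nu,\qquad(\psi_{j,\nu},\pi)=0\ \text{ if }\supp\psi_{j,\nu}\subset\Om_{Ch_j},
\end{equation}
and also $\tilde Q_j\pi=\pi$ on $\Om_{Ch_j}$ with a larger $C$. Taylor's formula therefore gives
\begin{equation}\label{density}
\tilde Q_j\phi\to\phi\ \text{ in }C^u(\R^n)\qquad\text{for }\phi\in D(\Om),
\end{equation}
where for large $j$ the supports lie in a fixed compact subset of $\Om$.

Finally we relabel the two systems as $\{\Phi^j_m\}$ and $\{\tilde\Phi^j_m\}$. The $\ph_{0,k}$ form level $0$. The $\psi_{j,\nu}$ with a given centre are distributed in any way over the levels $Kj+1,\dots,Kj+K$. By (D), the boundedly many functions with centre $z\in X_{h_j}$ can be assigned $ch_j$-separated points in $B(z,h_j/4)\cap\Om$. Thus $\{\Phi^j_m\}$ is a $u$-wavelet system.

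\subsection{The basis theorems}

\begin{Theorem}[Orthonormal bases]\label{ortho}
For every domain $\Om$ and every $u\in\N$ the following are equivalent.
\begin{itemize}
\item[(a)] $\Om$ satisfies \textup{(D)}.
\item[(b)] Some oscillating $u$-wavelet system is an orthonormal basis of $L_2(\Om)$.
\item[(c)] Some $u$-wavelet system is orthonormal in $L_2(\Om)$ and is a common $u$-Riesz basis of all $\AO$ with $\sigma<s<u$.
\end{itemize}
In this case one system satisfies both \textup{(b)} and \textup{(c)}, and $\lambda^j_m=2^{jn/2}(f,\Phi^j_m)$.
\end{Theorem}

\begin{Theorem}[The whole range]\label{full}
Let $u\in\N$. There is a common $u$-Riesz basis of all $\AO$ with $\sigma-u<s<u$ if, and only if, $\Om$ satisfies \textup{(I)} and \textup{(E)}.
\end{Theorem}

\begin{proof}[Proof of Theorems \ref{ortho} and \ref{full}]
\emph{First step: sufficiency.} Under (D) we use the orthogonal case. Then (b) follows from \eqref{telescope}--\eqref{density}. The family $\{\Phi^j_m\}$ has type $(u,0)$, and $\{\tilde\Phi^j_m\}=\{\chi_\Om\Phi^j_m\}$ has type $(0,u)$.

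Under (I) and (E) we use the interior case. Then $\{\tilde\Phi^j_m\}$ has type $(u,u)$. If $\psi_{j,\nu}$ is not covered by the second part of \eqref{moments}, its centre is at distance $O(h_j)$ from $\Gamma$. By (E) there is a nearby ball of radius $ch_j$ outside $\Om$. We add to $\psi_{j,\nu}$ a bump on this ball multiplied by the polynomial that cancels all moments of order less than $u$ over $\R^n$. This changes nothing on $\Om$, and by \eqref{remez} the family $\{\Phi^j_m\}$ now has type $(u,u)$.

In both cases Proposition \ref{atoms} applies in the stated range of $s$. Part (i) shows that \eqref{expansion} is bounded from $a^s_{p,q}$ to $\AO$. For $f\in\AO$ with an extension $g$, put
\[
\lambda^j_m(f)=2^{jn/2}\langle g,\tilde\Phi^j_m\rangle .
\]
This does not depend on $g$. Indeed, in the orthogonal case $g$ is locally integrable. In the interior case $g$ is a distribution of order at most $u$, and $\tilde\Phi^j_m$ is a $C^u$-limit of functions in $D(\Om)$ with uniformly bounded supports. By part (ii), $f\mapsto\lambda(f)$ is bounded from $\AO$ to $a^s_{p,q}$.

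The partial sum of the expansion of $f$ up to level $Kj$, tested with $\phi\in D(\Om)$, equals $\langle f,\tilde Q_j\phi\rangle$. By \eqref{density} it tends to $\langle f,\phi\rangle$, so the expansion represents $f$. Conversely, let $\lambda\in a^s_{p,q}$. The sum over the levels above $j$ tends to $0$ in $A^{s-\eps}_{p,q}(\R^n)$ for small $\eps>0$, and the remaining sum is locally finite. So we may apply the coefficient functionals term by term, and biorthogonality recovers $\lambda$. Thus \eqref{expansion} is an isomorphism.

\emph{Second step: necessity of} (D). Let $x\in\Om$, $r\le1$ and $f=\eta((\cdot-x)/r)$, where $\eta\in D(B(0,1/2))$ is fixed and $\eta(0)=1$. Suppose that $f$ has an expansion \eqref{expansion} with
\begin{equation}\label{small}
|\lambda^j_m|\lesssim\min\big((2^jr)^{-1/2},\ \eps(2^jr)^b\big)
\end{equation}
for some $b>0$. Then the series converges uniformly, and evaluation at $x$ gives $1\lesssim\eps^{1/(2b+1)}$, that is, $\eps\gtrsim1$.

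Under (b), the first bound in \eqref{small} follows from $(\Phi^j_m,1)=0$ for $j\ge1$. Under (c), it follows from $\|f|B^{1/2}_{\infty,\infty}(\Om)\|\lesssim r^{-1/2}$. In both cases $\lambda^j_m=2^{jn/2}(f,\Phi^j_m)$, so the second bound holds with $b=n$ and $\eps=r^{-n}|B(x,r)\cap\Om|$. This proves (D).

\emph{Third step: necessity of} (I). Assume that there is a basis as in Theorem \ref{full}. The difference of the Dirac measures at $y$ and $y^*$ has norm
\[
\lesssim\sum_j2^{-j/2}\min(1,2^j|y-y^*|)\lesssim|y-y^*|^{1/2}
\]
in $B^{-1/2}_{1,1}(\R^n)$. A Dirac measure at $y^*\in\Gamma$ restricts to $0$ on $\Om$. Choosing $y^*\in\Gamma$ measurably with $|y-y^*|\le2d(y)$ and integrating in $y$, we get
\begin{equation}\label{dirac}
\|f|B^{-1/2}_{1,1}(\Om)\|\lesssim\int_\Om|f|\,d^{1/2}\,dy,\qquad f\in D(\R^n).
\end{equation}
Suppose that $B(x,r)\cap\Om$ contains no ball of radius $\eps^2r\le r/2$. Then $d\le\eps^2r$ on $B(x,r/2)\cap\Om$. For the bump of the second step, \eqref{dirac} gives the second bound in \eqref{small} with $b=n+\frac12$. The first bound again comes from $B^{1/2}_{\infty,\infty}(\Om)$. Hence $\eps\gtrsim1$, which is (I).

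\emph{Fourth step: necessity of} (E). By (I), a fixed proportion of the subcubes of a suitable fixed generation in any small cube misses $\Gamma$. Iteration gives $\gamma>0$ with
\[
|\{y\in B(x,r):d(y)<\tau r\}|\lesssim\tau^\gamma r^n\qquad(x\in\Gamma,\ r\le1,\ 0<\tau\le1).
\]
Consequently $\log d$ has bounded mean oscillation on the balls of radius at most $1$.

Let $x\in\Gamma$ and $r\le1$, and suppose that $B(x,r)\setminus\Om$ contains no ball of radius $\eps r$, where $\eps<1/16$. Then $d\le\eps r$ on $B(x,r/2)\setminus\Om$. Therefore the bounded function
\[
\phi(y)=\min\Big(\log_+\frac r{2|y-x|},\ \log_+\frac{d(y)}{\eps r}\Big)
\]
vanishes outside $\Om$. It is the minimum of two functions of uniformly bounded local mean oscillation, and $\int\phi\lesssim1$. So $\|\phi|bmo\|\lesssim1$.

Put $\rho=\sqrt\eps\,r$. By (I) there is a bump $a\ge0$ of width $\sim\rho$, with $\int a=1$, supported in $B(x,\rho)\cap\Om_{c\rho}$. Its norm in $B^{1/2}_{1,1}(\Om)$ is $O(\rho^{-1/2})$, and by \eqref{dirac} its norm in $B^{-1/2}_{1,1}(\Om)$ is $O(\rho^{1/2})$. The Cauchy--Schwarz inequality gives $\|\lambda(a)|b^0_{1,1}\|\lesssim1$. Thus $a$ has an extension $g$ of norm $O(1)$ in
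\[
B^0_{1,1}(\R^n)\hookrightarrow F^0_{1,2}(\R^n)=h_1\subset L_1(\R^n).
\]
The duality of $h_1$ and $bmo$ \cite{Gol} now yields
\[
\tfrac12\log\tfrac1\eps-C\le\int_\Om a\phi\,dy=\int_{\R^n}g\phi\,dy\lesssim1 .
\]
Hence $\eps\gtrsim1$, which is (E).
\end{proof}

\begin{Corollary}
Let $\Om$ be a bounded Lipschitz domain, for instance a cellular or a $C^\infty$ domain. Then $\AO$ has a $u$-Riesz basis for all $s\in\R$, all $p,q$ and all $u>\max(s,\sigma-s)$. If $s>\sigma$, the basis can be taken oscillating and orthonormal in $L_2(\Om)$. The latter applies to $W^k_p(\Om)$ for $k\in\N$ and $1<p<\infty$.
\end{Corollary}

\section{Decomposition theorems for function spaces on domains}

\subsection{Basic notation, traces and reinforced spaces}
In this section $\Om$ satisfies (D) and $\Gamma$ is an \emph{$l$-set} for some real $0\le l<n$. This means that $\mu=\mathcal H^l|_\Gamma$ satisfies $\mu(B(x,r))\sim r^l$ for $x\in\Gamma$ and $r\le1$. Let
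\[
0<p,q<\infty,\qquad s>\sigma_{p,q},\qquad t=s-\frac{n-l}p .
\]
The complement of any $l$-set satisfies (D), and for such a domain $\FO=F^s_{p,q}(\R^n)$, since $|\Gamma|=0$.

Restrictions of Schwartz functions are dense in $\FO$. Lemma \ref{hardy} shows that the classical derivatives and boundary values of such functions extend to bounded maps
\begin{align*}
D^\alpha&:\FO\to L_p(\Om),\qquad|\alpha|<s,\\
\tr D^\alpha&:\FO\to L_p(\mu),\qquad|\alpha|<t .
\end{align*}
For $p\ge1$ these are the distributional derivatives and the usual traces.

\begin{Definition}
If $t\notin\N_0$, let $\Frinf=\FO$. If $t\in\N_0$, let $\Frinf$ consist of those $f\in\FO$ for which
\begin{equation}\label{rinf}
\delta^{-\frac{n-l}p}D^\alpha f\in L_p(\Om)\qquad\text{for }|\alpha|=t .
\end{equation}
We call $\Gamma$ \emph{uniformly non-flat} if there is $c>0$ such that no set $\Gamma\cap B(x,r)$ with $x\in\Gamma$, $r\le1$ lies within distance $cr$ of a hyperplane.
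\end{Definition}

\subsection{Hardy inequalities}
For $x\in\Gamma$ and $r\le1$, the set $\Gamma\cap B(x,2r)$ is covered by $O(\tau^{-l})$ balls of radius $\tau r$. Together with (D), this gives $\tau\in(0,\frac12]$ such that the layers $L_j=\{y\in\Om:\tau2^{-j}\le d(y)<2^{-j}\}$ satisfy
\begin{equation}\label{layer}
|L_j\cap B(x,2^{-j})|\gtrsim2^{-jn},\qquad x\in\Gamma,\ j\in\N_0 .
\end{equation}
They cover $\{y\in\Om:d(y)<1\}$ with bounded overlap.

Fix $u>s$ and expand $f\in\FO$ in the basis of Theorem \ref{ortho}. Put
\[
g_j=\sum_m\lambda^j_m2^{-jn/2}\Phi^j_m,\qquad f_j=g_0+\dots+g_j\in C^u(\R^n),
\]
and $[g]_j^p=\int_\Gamma\sup_{B(x,2^{1-j})}|g|^p\,d\mu(x)$. For $|\alpha|\le u$ define
\begin{align*}
I_\alpha&=\sum_j2^{j(s-|\alpha|)p}\int_{L_j}|D^\alpha f_j|^p\,dy,\\
J_\alpha&=\sum_j2^{j(t-|\alpha|)p}\int_\Gamma|D^\alpha f_j|^p\,d\mu,\qquad
J^*_\alpha=\sum_j2^{j(t-|\alpha|)p}[D^\alpha f_j]_j^p .
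\end{align*}
Since $\mu(B(y,2^{1-j}))\sim2^{-jl}$ for $y\in L_j$, Fubini's theorem gives $I_\alpha+J_\alpha\lesssim J^*_\alpha$.

\begin{Lemma}\label{hardy}
\textup{(i)} For $|\alpha|<s$, the $D^\alpha f_j$ converge in $L_p(\Om)$ to $D^\alpha f$. Moreover, $\delta^{|\alpha|-s}D^\alpha f\in L_p(\Om)$ if, and only if, $I_\alpha<\infty$.

\textup{(ii)} For $|\alpha|<t$, the $D^\alpha f_j$ converge in $L_p(\mu)$ to $\tr D^\alpha f$. This trace vanishes if, and only if, $J_\alpha<\infty$.

\textup{(iii)} For $t<|\alpha|\le u$ one has $J^*_\alpha<\infty$.

\textup{(iv)} For $|\alpha|<u$ one has $I_\alpha<\infty$ if, and only if, $J_{\alpha+\beta}<\infty$ for all $\beta$ with $|\alpha+\beta|\le t$.
\end{Lemma}
\begin{proof}
\emph{First step.} Let $H=\sup_{j,m}2^{js}|\lambda^j_m|\chi^j_m$, with a sufficiently large constant $C$ in the definition of $\chi^j_m$. Then
\[
\|H|L_p(\R^n)\|\lesssim\|f|\FO\|,\qquad|D^\alpha g_j|\lesssim2^{-j(s-|\alpha|)}H .
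\]
So for $|\alpha|<s$ the $D^\alpha f_j$ converge in $L_p(\Om)$, the limit depends boundedly on $f$, and it differs from $D^\alpha f_j$ by $O(2^{-j(s-|\alpha|)}H)$. If $f$ is a Schwartz function, then $|\lambda^j_m|\lesssim2^{-js}$ by Theorem \ref{ortho} for $B^s_{\infty,\infty}(\Om)$. In that case $D^\alpha f_j$ converges uniformly on $\overline\Om$ to the classical derivative. This identifies the limit. The error terms contribute at most $C\sum_j\int_{L_j}H^p<\infty$ to the weighted sums, and (i) follows.

\emph{Second step.} If $\supp\Phi^j_m$ comes within $2^{1-j}$ of $\Gamma$, then \eqref{layer} gives
\[
2^{j(sp-n)}|\lambda^j_m|^p\lesssim\int_{L_j}\chi^j_mH^p\,dy .
\]
Only such $m$ contribute to $[D^\alpha g_j]_j$, and $tp-l=sp-n$. Therefore
\begin{equation}\label{boundary}
\sum_j2^{j(t-|\alpha|)p}[D^\alpha g_j]_j^p\lesssim\sum_j\int_{L_j}H^p\,dy\lesssim\|f|\FO\|^p,\qquad|\alpha|\le u .
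\end{equation}
We use the discrete Hardy inequality $\sum_j2^{jap}(\sum_{i>j}c_i)^p\lesssim\sum_j2^{jap}c_j^p$ for $a>0$, $c_i\ge0$, and its counterpart with $\sum_{i\le j}$ for $a<0$. If $p<1$, we apply them with exponent $1$ to the $p$-th powers.

Since $[g]_j\le[g]_i$ for $i\le j$, the second inequality and \eqref{boundary} give (iii). For $|\alpha|<t$, \eqref{boundary} shows that $D^\alpha f_j$ converges in $L_p(\mu)$ and that the limit depends boundedly on $f$. By the first step it is the trace. The first inequality gives
\[
\sum_j2^{j(t-|\alpha|)p}\|D^\alpha f_j-\tr D^\alpha f|L_p(\mu)\|^p<\infty ,
\]
which implies (ii).

\emph{Third step.} For $x\in\Gamma$ let $\pi_x$ be the Taylor polynomial of $D^\alpha f_j$ at $x$ of degree $u-|\alpha|-1$. On $B(x,2^{1-j})$ we have
\begin{equation}\label{taylor}
|D^\alpha f_j-\pi_x|\lesssim2^{-j(u-|\alpha|)}\max_{|\gamma|=u}\ \sup_{B(x,2^{1-j})}|D^\gamma f_j| .
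\end{equation}
Raise the right-hand side to the power $p$, multiply by $2^{j(t-|\alpha|)p}$, integrate against $\mu$ and sum over $j$. The result is $\lesssim\sum_{|\gamma|=u}J^*_\gamma$, which is finite by (iii). Hence, up to a finite error, $J^*_\alpha$ is dominated by the sum of the $J_{\alpha+\beta}$ with $|\alpha+\beta|<u$.

Conversely, \eqref{remez} and \eqref{layer} give for these $\beta$
\[
2^{-j|\beta|p}|D^{\alpha+\beta}f_j(x)|^p=2^{-j|\beta|p}|D^\beta\pi_x(x)|^p\lesssim2^{jn}\int_{L_j\cap B(x,2^{-j})}|\pi_x|^p\,dy .
\]
Replace $\pi_x$ by $D^\alpha f_j$ using \eqref{taylor}, and integrate against $\mu$. This shows that $J_{\alpha+\beta}\lesssim I_\alpha$ up to a finite error. Since $I_\alpha\lesssim J^*_\alpha$, and since the $J_{\alpha+\beta}$ with $|\alpha+\beta|>t$ are finite by (iii), we obtain (iv).
\end{proof}

\subsection{The decomposition theorem}

\begin{Theorem}\label{decomp}
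Let $\Om$ satisfy \textup{(D)}, and let $\Gamma$ be an $l$-set with $0\le l<n$. Let $0<p,q<\infty$, $s>\sigma_{p,q}$ and $t=s-\frac{n-l}p$.

\textup{(i)} One has
\begin{equation}\label{main}
\Frloc=\{f\in\Frinf:\ \tr D^\alpha f=0\text{ for }|\alpha|<t\}.
\end{equation}

\textup{(ii)} If $\Om=\R^n\setminus\R^l$, it suffices to impose the trace conditions and \eqref{rinf} on the derivatives perpendicular to $\R^l$.

\textup{(iii)} If $\Gamma$ is uniformly non-flat and $t>0$, then
\[
\Frloc=\{f\in\FO:\tr f=0\}.
\]

\textup{(iv)} If $t=0$, or if $t\in\N$ and $\Gamma$ is not uniformly non-flat, then \eqref{main} becomes false when $\Frinf$ is replaced by $\FO$.
\end{Theorem}
\begin{proof}
\emph{First step: proof of} (i). By Proposition \ref{rloc} and Lemma \ref{hardy}(i), (iv), a function $f\in\FO$ belongs to $\Frloc$ if, and only if,
\begin{equation}\label{crit}
J_\alpha<\infty\qquad\text{for all }|\alpha|\le t .
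\end{equation}
For $|\alpha|<t$ this means $\tr D^\alpha f=0$, by Lemma \ref{hardy}(ii). For $|\alpha|=t$ it is equivalent to $I_\alpha<\infty$ by Lemma \ref{hardy}(iv), and hence to the condition on $D^\alpha f$ in \eqref{rinf}.

\emph{Second step: proof of} (ii) \emph{and} (iii). Suppose that for some $\beta$, all $x\in\Gamma$, all $r\le1$ and all polynomials $\pi$ of degree less than $u$,
\begin{equation}\label{markov}
r^{|\beta|p}|D^\beta\pi(x)|^p\lesssim r^{-l}\int_{B(x,2r)}|\pi|^p\,d\mu .
\end{equation}
Apply this to the polynomials $\pi_x$ of \eqref{taylor} with $r=2^{-j}$, and integrate against $\mu$. As in the proof of Lemma \ref{hardy}(iv), we find that $J_\alpha<\infty$ implies $J_{\alpha+\beta}<\infty$ whenever $|\alpha+\beta|<u$.

If $\Gamma=\R^l$, then \eqref{markov} holds for all tangential $\beta$, by \eqref{remez} in $\R^l$. So \eqref{crit} for perpendicular $\alpha$ implies \eqref{crit} for all $\alpha$. This proves (ii).

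A uniformly non-flat set preserves Markov's inequality \cite[Chapter II]{JW}: for polynomials of bounded degree, $x\in\Gamma$ and $r\le1$,
\[
\sup_{\Gamma\cap B(x,r)}|\nabla\pi|\lesssim r^{-1}m,\qquad\text{where }m=\sup_{\Gamma\cap B(x,r)}|\pi| .
\]
By iteration $|D^\beta\pi(x)|\lesssim r^{-|\beta|}m$ for all $\beta$, and so $|\nabla\pi|\lesssim m/r$ on all of $B(x,2r)$. Therefore $|\pi|\ge m/2$ on a ball of radius $cr$ which is centred on $\Gamma$ and contained in $B(x,2r)$. This gives \eqref{markov} for all $\beta$. Thus \eqref{crit} reduces to $J_0<\infty$, which proves (iii).

\emph{Third step: proof of} (iv). The functions with vanishing traces form a closed subspace of $\FO$. If it were equal to $\Frloc$, then Proposition \ref{rloc} and the closed graph theorem would give
\begin{equation}\label{false}
\|\delta^{-s}f|L_p(\Om)\|\lesssim\|f|\FO\|,\qquad f\in D(\Om).
\end{equation}
Let $\eps>0$ be small. If $t\ge1$, choose $x\in\Gamma$, $r\le1$ and an affine function $z$ with $|\nabla z|=1$ and $|z|\le\eps r$ on $\Gamma\cap B(x,r)$. If $t=0$, take any $x\in\Gamma$ and $r=1$, and read $z^0$ as $1$.

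Let $\eta$ be a cut-off at scale $r$, supported in $B(x,r/2)$ and equal to $1$ on $B(x,r/4)$. Let $\zeta$ be a cut-off at scale $\eps r$, equal to $1$ where $d\le\eps r/2$ and to $0$ where $d\ge\eps r$. Put
\[
f=(z/r)^t\,\eta\,(1-\zeta)\big|_\Om\in D(\Om).
\]
The function $(z/r)^t\eta$ is a bump of width $r$ and height $O(1)$. The function $(z/r)^t\eta\zeta$ is a sum of $O(\eps^{-l})$ bumps of width $\eps r$ and height $O(\eps^t)$, with bounded overlap. Proposition \ref{atoms}(i) gives
\[
\|f|\FO\|^p\lesssim r^{n-sp}+\eps^{tp-l}(\eps r)^{n-sp}=2r^{n-sp}.
\]
Now let $\eps r/\tau\le2^{-j}\le r/16$. There are $\gtrsim(2^jr)^l$ disjoint balls of radius $2^{-j}$ centred in $\Gamma\cap B(x,r/8)$. On their intersections with $L_j$ we have $f=(z/r)^t$. By \eqref{layer} and \eqref{remez},
\[
\int_{L_j}\delta^{-sp}|f|^p\,dy\gtrsim2^{jsp}\,(2^jr)^l\,2^{-jn}\,(2^jr)^{-tp}=r^{n-sp}.
\]
There are $\gtrsim\log\frac1\eps$ such $j$. Letting $\eps\to0$ contradicts \eqref{false}.
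\end{proof}

\begin{Remark}
For $p\ge1$, parts (i) and (ii) applied to $\R^n\setminus\R^l$ give \cite[Theorems 3.19, 3.20 and Remark 3.21]{Sch}.

Every $l$-set with $l>n-1$ is uniformly non-flat, because a slab of width $\eps r$ in $B(x,r)$ has $\mu$-measure $O(\eps^{l-n+1}r^l)$. So (iii) extends the theorem of \cite{IV1}, for $q<\infty$, to $p\le1$ and to non-flat sets of any dimension. For the Koch snowflake, for instance, reinforcement is needed only at $s=\frac{2-l}p$.

A Lipschitz boundary has tangent planes and so is not uniformly non-flat. There the reinforcement is needed exactly when $s-\frac1p\in\N_0$.
\end{Remark}

\section{Outlook}
The exceptional values belong to the splitting of a function into interior and boundary parts, and Theorem \ref{decomp} locates them exactly. By Theorems \ref{ortho} and \ref{full} they do not obstruct wavelet bases.

The geometric conditions in the latter two theorems are necessary for bases common to a whole scale of spaces. We do not determine the domains on which one prescribed space $\AO$ has a basis. In Theorem \ref{decomp} we have not treated $q=\infty$ or boundaries whose dimension varies. Finally, the number of wavelets per cell has not been optimized, and numerical use would require a more economical version of the construction.

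\end{document}
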